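\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\bP}{\mathbf{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[An entropy proof of $L^p$ improving]{An entropy proof of universal $L^p$ improving\\ along polynomial curves in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Dendrinos, Laghi and Wright on convolution with affine arclength measure along polynomial curves in two and three dimensions. The proof applies Jensen's inequality along a random path with at most three steps. It reaches the Lorentz space bounds directly, without restricted weak-type estimates or extrapolation, and it removes the $\epsilon$ from the second Lorentz exponent.
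\end{abstract}

\maketitle

\section{Introduction and statement of results}

Convolution with a measure on a curve improves integrability, by an amount which depends on how degenerate the curve is. Drury \cite{Dr} proposed to compensate for the degeneracies by using affine arclength. One then hopes for the exponents of the non-degenerate case, with a single constant serving a whole family of curves. For a smooth curve $\gamma$ in $\R^d$ put
\[
L_\gamma=\det(\gamma'\ \cdots\ \gamma^{(d)}),\qquad D=d(d+1)/2 .
\]
Affine arclength is the measure $|L_\gamma(t)|^{1/D}dt$, which does not depend on the parametrisation. We study the operator
\[
\ca f(x)=\int_I f(x-\bP(t))\,|L_{\bP}(t)|^{1/D}\,dt,
\]
where $I\subset\R$ is any interval and the components of $\bP=(P_1,\dots,P_d)$ are real polynomials of degree at most $N$.

For the model curve $(t,\dots,t^d)$ the sharp $L^p\to L^q$ bounds are due to Littman \cite{Li} when $d=2$ and to Oberlin \cite{O87} when $d=3$. In higher dimensions Christ \cite{C98} proved restricted weak-type endpoint bounds by his method of refinements. Stovall \cite{S09} strengthened these by means of an extrapolation argument, also due to Christ \cite{CQ}.

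For polynomial curves, Oberlin \cite{O02} obtained uniform Lebesgue space bounds in the plane, and partial results in $\R^3$. Dendrinos, Laghi and Wright \cite{DLW} treated all polynomial curves for $d=2,3$. Their main theorem says that, at the endpoints $(p,q)$ listed below, $\ca$ maps $L^p$ to the Lorentz space $L^{q,p+\epsilon}$ for every $\epsilon>0$, with a bound depending only on $N$ and $\epsilon$. This was extended to $d\ge4$ in \cite{S10}, and the Lebesgue space bounds were extended beyond convolutions in \cite{CDSS}. We prove the theorem of \cite{DLW} in the following stronger form.

\begin{thm}\label{main}
Let $(d,p,q)$ be one of $(2,\frac32,3)$, $(3,2,3)$, $(3,\frac32,2)$. Then
\[
\|\ca f\|_{L^{q,p}(\R^d)}\le C\|f\|_{L^p(\R^d)},
\]
where $C$ depends only on $N$.
\end{thm}

Since $L^{q,p}\subset L^{q,p+\epsilon}$, this contains both estimates of \cite[Theorem 1]{DLW}. Bounds with $\epsilon=0$ were known in the plane, by short multilinear arguments, for non-degenerate curves \cite{BOS} and for certain flat curves \cite{O10}. Bennett and Seeger \cite{BS} derived the bound $L^2\to L^{3,2}$ for the model curve in $\R^3$ from estimates for oscillatory integrals. For general polynomial curves in $\R^3$ we know of no earlier result with $\epsilon=0$. We do not treat $d\geq4$.

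The proof in \cite{DLW} has three parts: the geometric inequality of Dendrinos and Wright \cite{DW}, a restricted weak-type estimate which takes nine cases when $d=3$, and Christ's extrapolation, which needs a further case analysis when $d=2$. We use none of these results. We replace the refined sets by a random path whose edges all have the same law, and we take expectations of logarithms. It then no longer matters at which edge the weight is evaluated, and this removes the case analysis. One elementary lemma separates the parameters of the path, with a little to spare, and the surplus gives the Lorentz bound. A weak form of the geometric inequality suffices, and we prove it directly. The only result quoted, beyond standard real analysis, is B\'ezout's theorem.

Several of the ideas are borrowed. The alternating path, its Jacobian and the use of B\'ezout's theorem come from \cite{C98}. The principle that level sets of very different heights are seen from different points comes from \cite{CQ}. Stationary random paths and Jensen's inequality for the logarithm are familiar from work on Sidorenko's conjecture \cite{LS,CKLL}, and the passage from entropy inequalities to norm inequalities is in the spirit of \cite{CC}. Lemma \ref{sep} is a crude relative of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL}. In \S\ref{geometry}, the decomposition according to zeros and the integral formulae for the Jacobian follow \cite{DW}, and the integrals are bounded below by shrinking their domains, as in \cite{O10}.

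In \S\ref{rudiments} we construct the random path and reduce matters to one inequality between entropies. The geometric inequality is proved in \S\ref{geometry}. In \S\ref{separation} we bound the Jacobian of the path from below, and in \S\ref{lorentz} we bound it from above and finish the proof. The last section shows that the second Lorentz exponent cannot be lowered.

\emph{Notation.} The positive constants $c$, $C$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $N$. The three cases of Theorem \ref{main} are described by
\[
p=\frac{D}{n+1},\qquad q=\frac Dn,\qquad m=D-n,\qquad (d,m,n)=(2,2,1),\ (3,4,2),\ (3,3,3).
\]
We write $\Ex$ for expectation. Jensen's inequality means $\Ex\log X\le\log\Ex X$.

\section{Rudiments of the entropy argument}\label{rudiments}

Let $\gamma$ be a smooth curve in $\R^d$ and $w$ a positive continuous function, both defined on a compact interval $K$, and put
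\[
Tf(x)=\int_K f(x-\gamma(u))w(u)\,du,\qquad T^*g(y)=\int_K g(y+\gamma(u))w(u)\,du .
\]
Fix a non-empty finite sum $f=\sum_k2^k\chi_{E_k}$, where the $E_k$ are disjoint bounded Borel sets of positive measure. Set
\[
g=(Tf)^{q-1},\qquad \Lambda=\langle Tf,g\rangle=\|Tf\|_q^q\in(0,\infty).
\]

An \emph{edge} is a triple $(x,u,y)$ with $u\in K$ and $x=y+\gamma(u)$. Choose an edge at random with density $\Lambda^{-1}g(x)f(y)w(u)$ with respect to $dx\,du=dy\,du$. Then $y$ has density $\sigma=fT^*g/\Lambda$, and the conditional densities of $u$ given $x$ and given $y$ are, respectively,
\[
\psi_x(u)=\frac{f(x-\gamma(u))w(u)}{Tf(x)},\qquad
\phi_y(u)=\frac{g(y+\gamma(u))w(u)}{T^*g(y)} .
\]
Call this edge $e_2=(x,u_2,y)$. Given $e_2$, choose $u_1$ and $u_3$ independently, with densities $\psi_x$ and $\phi_y$. They determine two more edges $e_1=(x,u_1,y')$ and $e_3=(x',u_3,y)$, and so a path
\[
x'\ \xrightarrow{\ u_3\ }\ y\ \xrightarrow{\ u_2\ }\ x\ \xrightarrow{\ u_1\ }\ y' .
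\]
By construction $e_1,e_2$ are independent and identically distributed given $x$, and so are $e_2,e_3$ given $y$. In particular, \emph{all three edges have the same law}.

Let $\alpha_j$ and $\beta_j$ be the values of $-\log\psi$ and $-\log\phi$ on the edge $e_j$. For example, $\alpha_1=-\log\psi_x(u_1)$ and $\beta_3=-\log\phi_y(u_3)$. These variables are integrable, because $\log f(y)$ and $\log w$ are bounded, while $gTf\log Tf$ and $fT^*g\log T^*g$ are bounded functions with bounded support. The conditional entropies
\[
\alpha=\Ex\alpha_j,\qquad\beta=\Ex\beta_j
\]
do not depend on $j$. Nor does $\Ex\log w(u_j)$, which we write as $\Ex\log w$. Define the random integers $\ell,\ell'$ by $y\in E_\ell$ and $y'\in E_{\ell'}$; they too have the same law.

Our goal is the inequality
\begin{equation}\label{key}
m\alpha+n\beta+D\,\Ex\log w\ \le\ \Ex\log|E_\ell|+C .
\end{equation}
It is the logarithmic counterpart of the lower bound for the measure of a set in Christ's method, and it leads at once to a Lorentz bound.

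\begin{lem}\label{reduce}
If \eqref{key} holds, then $\|Tf\|_q^q\lesssim\sum_k2^{kq}|E_k|^{q/p}$.
\end{lem}

\begin{proof}
We have $m+n=D$ and $n(q-1)=m$, so that $g^n=(Tf)^m$. The left side of \eqref{key} is therefore
\[
m\,\Ex\log\frac{Tf(x)}{f(y)}+n\,\Ex\log\frac{T^*g(y)}{g(x)}
=n\,\Ex\log\frac{\Lambda\sigma(y)}{f(y)^q}.
\]
By \eqref{key} and Jensen's inequality,
\[
\log\Lambda\le\Ex\log\frac{f(y)^q|E_\ell|^{1/n}}{\sigma(y)}+C
\le\log\sum_k2^{kq}|E_k|^{1+1/n}+C .
\]
Finally, $1+1/n=q/p$.
\end{proof}

To prove \eqref{key} we use the last $d$ steps of the path. They start at the point $z=y$ if $d=2$, and at $z=x'$ if $d=3$. They end at $y'=z+\Phi(u_1,\dots,u_d)$, where
\[
\Phi=\sum_{j=1}^d(-1)^j\gamma(u_j),\qquad
J:=|\det\Phi'|=|\det(\gamma'(u_1)\ \cdots\ \gamma'(u_d))| .
\]
Following the arrows, we see that the conditional density $\Theta$ of $(u_1,\dots,u_d)$ given $z$ is $\phi_y(u_2)\psi_x(u_1)$ if $d=2$, and $\psi_{x'}(u_3)\phi_y(u_2)\psi_x(u_1)$ if $d=3$. Hence
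\begin{equation}\label{chain}
-\Ex\log\Theta=(d-1)\alpha+\beta .
\end{equation}
We shall obtain \eqref{key} by estimating $\Ex\log(J/\Theta)$ from both sides.

\section{A geometric inequality}\label{geometry}

Write $\Delta_{jk}=|u_j-u_k|$ and $\Delta=\prod_{1\le j<k\le d}\Delta_{jk}$.

\begin{lem}\label{geom}
Suppose that $L_{\bP}\not\equiv0$. Apart from finitely many points, $\R$ is a disjoint union of $O(1)$ intervals $\{b\pm e^u:u\in U\}$, each with its own $b\in\R$, sign and open interval $U$, such that $\gamma(u)=\bP(b\pm e^u)$ and $w=|L_\gamma|^{1/D}$ have the following properties on $U$:
\begin{itemize}
\item[(G1)] $w>0$ and $|\log w(u_1)-\log w(u_2)|\lesssim1+\Delta_{12}$;
\item[(G2)] $J\gtrsim e^{\Delta_{12}/24}\,\Delta\,\prod_{j=1}^dw(u_j)^{D/d}$;
\item[(G3)] $\Phi$ is at most $N^d$-to-one on the subset of $U^d$ where $J\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
B\'ezout's theorem \cite{Sh} implies that $d$ polynomial equations of degree at most $N$ in $d$ unknowns have at most $N^d$ solutions at which the Jacobian is non-zero. Applied in the variables $t_j=b\pm e^{u_j}$, this gives (G3) on any such interval.

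\emph{The intervals.} For $1\le j\le d$ let $L_j$ be the Wronskian of $P_1',\dots,P_j'$. These polynomials are linearly independent, so $L_j\not\equiv0$. Let $Z$ consist of $0$ and the complex zeros of $L_1\cdots L_d$. Cut $\R$ at the real parts of the points of $Z$, and midway between consecutive real parts. Each resulting interval has an endpoint $b$ such that $|t-b|\le|t-\zeta|$ for all $t$ in the interval and all $\zeta\in Z$. Consequently
\[
|t-\zeta|\sim\max(|t-b|,|\zeta-b|).
\]
Cut again at the points $b\pm|\zeta-b|$, so that for each $\zeta$ the same term gives the maximum throughout each piece. Parametrise a piece by $t=b\pm e^u$, $u\in U$. The Wronskian of $\gamma_1',\dots,\gamma_j'$ is
\[
W_j(u)=(\pm e^u)^{j(j+1)/2}L_j(b\pm e^u).
\]
Factorising $L_j$, we find that $|W_j(u)|\sim A_je^{\kappa_ju}$ on $U$, with $A_j>0$ and an integer $\kappa_j=O(1)$. As $W_d=L_\gamma$, this proves (G1).

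\emph{A two-point estimate.} Put $v_j=\gamma_j'$ if $d=2$, and $v_j=(\gamma_{j+1}'/\gamma_1')'$ if $d=3$, for $j=1,2$. Let $H=v_1v_2'-v_1'v_2$ and $h=(v_2/v_1)'=H/v_1^2$. Then
\[
(v_1,H)=(W_1,W_2)\quad\text{if }d=2,\qquad
(v_1,H)=(W_2/W_1^2,\,W_3/W_1^3)\quad\text{if }d=3 .
\]
Thus $v_1$, $H$ and $h$ do not vanish on $U$. Moreover $|h(u)|\sim Ae^{\kappa u}$ and $|H(u)|\sim A'e^{\kappa'u}$ there, with integers $\kappa,\kappa'$.

We claim that either $\kappa\ne0$ or $U$ has length $O(1)$. Suppose that $\kappa=0$ and $[u_0-R,u_0+R]\subset U$ with $R$ large. On the complex segment from $u_0$ to $u_0+2\pi i$, each factor $\pm e^u+(b-\zeta)$ of the $W_j$ equals its larger term times $1+O(e^{-R})$. Hence $h=a(1+O(e^{-R}))$ on this segment, for a constant $a\ne0$. But $h$ is the derivative of a rational function of $e^u$, so its integral over the segment is zero. This forces $R=O(1)$, and the claim follows.

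Now let $s_1<s_2$ be points of $U$, and put
\[
G(s_1,s_2)=v_1(s_1)v_2(s_2)-v_1(s_2)v_2(s_1)=v_1(s_1)v_1(s_2)\int_{s_1}^{s_2}h .
\]
The sign of $G$ is constant. On a quarter of $[s_1,s_2]$ we have
\[
e^{\kappa u}\ge e^{\kappa(s_1+s_2)/2}e^{|\kappa|(s_2-s_1)/4},
\]
and by the claim the last factor is $\gtrsim e^{(s_2-s_1)/4}$. Since $H=v_1^2h$, we obtain
\begin{equation}\label{two}
|G(s_1,s_2)|\gtrsim e^{(s_2-s_1)/4}(s_2-s_1)\,|H(s_1)H(s_2)|^{1/2}.
\end{equation}
When $d=2$ this gives (G2).

\emph{The case $d=3$.} We prove (G2) with $\max_{j,k}\Delta_{jk}$ in the exponential, so we may assume that $u_1<u_2<u_3$. Divide the $j$th column of the determinant by $\gamma_1'(u_j)$ and subtract consecutive columns. This gives
\[
J=\prod_{j=1}^3|W_1(u_j)|\int_{u_1}^{u_2}\!\!\int_{u_2}^{u_3}|G(s_1,s_2)|\,ds_2\,ds_1 .
\]
Keep only the points $s_j=u_j+\theta_j(u_{j+1}-u_j)$ with $\theta_1,\theta_2\in[\frac23,\frac56]$ if $\kappa'\ge0$, or with $\theta_1,\theta_2\in[\frac16,\frac13]$ if $\kappa'<0$. They form a rectangle of area $\Delta_{12}\Delta_{23}/36$, on which
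\[
s_2-s_1\ge\frac{\Delta_{13}}6,\qquad
\kappa'\,\frac{s_1+s_2}2\ge\kappa'\,\frac{u_1+u_2+u_3}3 .
\]
There \eqref{two} gives $|G|\gtrsim e^{\Delta_{13}/24}\Delta_{13}\prod_j|H(u_j)|^{1/3}$. Since $|W_1||H|^{1/3}=|W_3|^{1/3}=w^{D/3}$, we have (G2).
\end{proof}

From now on $\gamma$ and $w$ are as in Lemma \ref{geom}, and the interval $K$ of \S\ref{rudiments} is any compact subinterval of $U$ of positive length. No constant will depend on $K$.

\section{Separation estimates}\label{separation}

For real random variables, write $X\succeq Y$ if $\Ex(Y-X)_+\lesssim1$. Such relations can be added, chained, and multiplied by positive constants. If $X_1\succeq Y$ and $X_2\succeq Y$, then $\min(X_1,X_2)\succeq Y$. If $X\succeq Y$ and $Y$ is integrable, then $\Ex X\ge\Ex Y-C$.

\begin{lem}\label{sep}
Let $s,t$ be independent real random variables with densities $\phi,\psi$, and put $\xi=-\log\phi(s)$, $\eta=-\log\psi(t)$. Then, with an absolute constant,
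\[
\log|s-t|\ \succeq\ \tfrac12(\xi+\eta)+\tfrac13|\xi-\eta| .
\]
\end{lem}

\begin{proof}
Call the right side $Y$, and let $\delta>0$. If $\psi(t)\le\phi(s)$, then $e^{-Y}=\phi(s)^{1/6}\psi(t)^{5/6}$. If also $|s-t|<\delta e^Y$, it follows that
\[
\psi(t)\le\phi(s)\min\Bigl(1,\Bigl(\frac{\delta}{\phi(s)|s-t|}\Bigr)^{6/5}\Bigr).
\]
For fixed $s$, the integral of the right side over $t\in\R$ is $12\delta$. So these two conditions hold together with probability at most $12\delta$. By symmetry, $|s-t|<\delta e^Y$ has probability at most $24\delta$. Taking $\delta=e^{-\lambda}$ and integrating over $\lambda>0$ gives $\Ex(Y-\log|s-t|)_+\le24$.
\end{proof}

\begin{prop}\label{lower}
There is a constant $c_0>0$, depending only on $N$, such that
\[
\Ex\log(J/\Theta)\ \ge\ m\alpha+n\beta+D\,\Ex\log w+c_0\,\Ex|\ell-\ell'|-C .
\]
\end{prop}

\begin{proof}
Put
\[
\bar\alpha=\tfrac12(\alpha_1+\alpha_2),\quad\tilde\alpha=|\alpha_1-\alpha_2|,\quad
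\bar\beta=\tfrac12(\beta_2+\beta_3),\quad\tilde\beta=|\beta_2-\beta_3| .
\]
Apply Lemma \ref{sep} conditionally three times: to $u_1,u_2$ given $x$, to $u_2,u_3$ given $y$, and to $u_1,u_3$ given $e_2$. We get
\begin{gather}
\log\Delta_{12}\succeq\bar\alpha+\tfrac13\tilde\alpha,\qquad
\log\Delta_{23}\succeq\bar\beta+\tfrac13\tilde\beta,\label{adjacent}\\
\log\Delta_{13}\succeq\tfrac12(\alpha_1+\beta_3)+\tfrac13|\alpha_1-\beta_3| .\label{far}
\end{gather}
We claim that
\begin{equation}\label{vandermonde}
\Ex\log\Delta\ \ge\ (m-d+1)\alpha+(n-1)\beta+\tfrac1{18}\Ex\tilde\alpha-C .
\end{equation}
When $d=2$ this follows from the first relation in \eqref{adjacent}.

Let $d=3$. One of $\Delta_{13},\Delta_{23}$ is at least $\Delta_{12}/2$, so
\[
\Delta\gtrsim\min\bigl(\Delta_{12}^2\Delta_{23},\ \Delta_{12}^{4/3}\Delta_{23}^{2/3}\Delta_{13}\bigr).
\]
The right side of \eqref{far} is at least
\[
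\tfrac23\alpha_1+\tfrac13\beta_3\ \ge\ \tfrac23\bar\alpha+\tfrac13\bar\beta-\tfrac13\tilde\alpha-\tfrac16\tilde\beta .
\]
Together with \eqref{adjacent}, this yields
\begin{align*}
\log\bigl(\Delta_{12}^2\Delta_{23}\bigr)&\succeq2\bar\alpha+\bar\beta+\tfrac23\tilde\alpha+\tfrac13\tilde\beta,\\
\log\bigl(\Delta_{12}^{4/3}\Delta_{23}^{2/3}\Delta_{13}\bigr)&\succeq2\bar\alpha+\bar\beta+\tfrac19\tilde\alpha+\tfrac1{18}\tilde\beta .
\end{align*}
Hence $\log\Delta\succeq2\bar\alpha+\bar\beta+\frac1{18}(\tilde\alpha+\tilde\beta)$, which gives \eqref{vandermonde} for $(m,n)=(4,2)$. The relations \eqref{adjacent} and \eqref{far} are symmetric under the exchange of $(u_1,\alpha_1,\alpha_2)$ with $(u_3,\beta_3,\beta_2)$. So we also have $\log\Delta\succeq\bar\alpha+2\bar\beta+\frac1{18}(\tilde\alpha+\tilde\beta)$, which gives \eqref{vandermonde} for $(m,n)=(3,3)$.

Combining (G2), \eqref{chain} and \eqref{vandermonde}, we obtain
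\[
\Ex\log(J/\Theta)\ge m\alpha+n\beta+D\,\Ex\log w+\tfrac1{24}\Ex(\tilde\alpha+\Delta_{12})-C .
\]
Finally,
\[
\alpha_1-\alpha_2=\log\frac{f(y)w(u_2)}{f(y')w(u_1)},
\]
so (G1) shows that $|\ell-\ell'|\lesssim\tilde\alpha+\Delta_{12}+1$.
\end{proof}

\section{Lorentz-space inequalities}\label{lorentz}

The upper bound is a change of variables. The term $\Ex|\ell-\ell'|$ gained in Proposition \ref{lower} will pay for predicting, from the starting point $z$, the level set in which the path ends.

\begin{prop}\label{upper}
With the same constant $c_0$,
\[
\Ex\log(J/\Theta)\ \le\ \Ex\log|E_\ell|+c_0\,\Ex|\ell-\ell'|+C .
\]
\end{prop}

\begin{proof}
Let $\mu(z)=\Ex[\ell\mid z]$. We first check that
\begin{equation}\label{predict}
\Ex|\ell'-\mu(z)|\le2\,\Ex|\ell-\ell'| .
\end{equation}
If $d=2$, then $\mu(z)=\ell$ and this is clear. Let $d=3$. The pairs $(x',y)$ and $(x,y)$ have the same law, and $\mu(x)=\Ex[\ell'\mid e_2]$. Therefore
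\[
\Ex|\ell-\mu(x')|=\Ex|\ell-\mu(x)|=\Ex\bigl|\Ex[\ell-\ell'\mid e_2]\bigr|\le\Ex|\ell-\ell'|,
\]
and \eqref{predict} follows from the triangle inequality.

Define
\[
Q_z=\sum_ke^{-c_0|k-\mu(z)|/2}\,\frac{\chi_{E_k}}{|E_k|},
\]
so that $\int Q_z\lesssim1$ for every $z$. By (G3) and the change of variables formula,
\[
\Ex\bigl[Q_z(y')J/\Theta\mid z\bigr]\le\int_{K^d}Q_z(z+\Phi)\,J\,du_1\cdots du_d\le N^d\int Q_z\lesssim1 .
\]
Jensen's inequality now gives
\[
\Ex\log(J/\Theta)\le-\Ex\log Q_z(y')+C=\Ex\log|E_{\ell'}|+\tfrac12c_0\,\Ex|\ell'-\mu(z)|+C .
\]
It remains to use \eqref{predict} and the fact that $\ell$ and $\ell'$ have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $L_{\bP}\not\equiv0$ and, by positivity, that $I=\R$. Propositions \ref{lower} and \ref{upper} give \eqref{key}. So Lemma \ref{reduce} shows that
\[
\|Tf\|_q^q\lesssim\sum_k2^{kq}|E_k|^{q/p}\lesssim\|f\|_{L^{p,q}}^q
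\]
for the functions $f$ of \S\ref{rudiments}. Any non-negative function lies within a factor of $2$ of an increasing limit of such functions, almost everywhere. By monotone convergence the bound extends to all $f\in L^{p,q}$, and to $K=U$. Affine arclength does not depend on the parametrisation, so $\ca$ is the sum of the $O(1)$ operators $T$ supplied by Lemma \ref{geom}. Thus
\begin{equation}\label{dual}
\|\ca f\|_{L^q}\lesssim\|f\|_{L^{p,q}}
\end{equation}
in each of the three cases.

The list of cases is invariant under $(p,q)\mapsto(q',p')$, and $\ca^*$ is the operator associated with $-\bP$. Hence \eqref{dual} shows that $\ca^*:L^{q',p'}\to L^{p'}$ with norm $O(1)$. The dual of $L^{q',p'}$ is $L^{q,p}$, and the theorem follows.
\end{proof}

\section{Sharpness of Theorem \ref{main}}

A superposition of boxes, as in \cite[\S7]{DLW} and \cite{S09}, shows that $L^{q,p}$ cannot be replaced by $L^{q,r}$ with $r<p$. Take $\bP(t)=(t,\dots,t^d)$ and $I=[-1,1]$. The boxes $B_k=\prod_{j=1}^d[-2^{-kj},2^{-kj}]$, $k\ge1$, have measure $\sim2^{-kD}$, and $\ca\chi_{2B_k}\gtrsim2^{-k}$ on $B_k$. Let
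\[
f=\sum_{k=1}^M2^{k(n+1)}\chi_{a_k+2B_k},
\]
with the points $a_k$ chosen so that the summands have disjoint supports. Then $\|f\|_p\sim M^{1/p}$. On the other hand $\ca f\gtrsim2^{kn}\sim|B_k|^{-1/q}$ on $a_k+B_k$, so $\|\ca f\|_{L^{q,r}}$ is at least a constant, independent of $M$, times $M^{1/r}$. Letting $M\to\infty$, we see that boundedness from $L^p$ to $L^{q,r}$ requires $r\ge p$.

\end{document}
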